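# Algebraic hyperbolicity of complete intersections in flag varieties: the classification in dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which very general complete intersections of ample divisors in a rational homogeneous variety are algebraically hyperbolic, in every dimension $n\ge3$, every codimension and every Picard number. They are the ones containing no lines, apart from an explicit list of exceptions. We also remove the side conditions from the theorem of Day and Raha on zero loci of sections of vector bundles.

## 1. Introduction

We work over $\mathbb C$, and "genus" means geometric genus. A projective variety $X$ with an ample class $H$ is *algebraically hyperbolic* if there is $c>0$ such that $H\cdot C\le c\,(2g(C)-2)$ for every integral curve $C\subset X$.

Let $A=G/P$ be rational homogeneous of dimension $D$, with $G$ semisimple and simply connected. Let $L_1,\dots,L_m$ be the fundamental line bundles, which generate the nef cone. Put $H_i=c_1(L_i)$ and $H=\sum H_i$, and write $-K_A=\sum\iota_iH_i$. Let
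$$E=E_1\oplus\dots\oplus E_k,\qquad E_j=\bigotimes_iL_i^{d_{ij}},\qquad d_{ij}\ge1,\qquad d_i=\sum_jd_{ij}.$$
Let $X$ be the zero locus of a very general section $F=(F_1,\dots,F_k)$. It has dimension $n=D-k$, and
$$K_X=\sum\kappa_iH_i,\qquad \kappa_i=d_i-\iota_i .$$

### Known results

Day and Raha [DR], extending Mioranci's work on hypersurfaces [Mi], show that $X$ is algebraically hyperbolic if all $\kappa_i\ge n$. They obtain the same conclusion when all $\kappa_i\ge n-1$, under an extra condition on $c_k(E)$. These results allow non-split bundles. They also state that $X$ contains lines if some $\kappa_i\le n-3$.

The boundary value $\kappa_i=n-2$ has been treated in the following cases.

* **Hypersurfaces in projective space.** The classification is due to many authors, including [Cl86, Ein, Vo, Pa, ClR, CR19, Ye]. Lou and Zhao [LZ] completed it by treating the sextic threefold.
* **Complete intersections in projective space** with $n\ge\max\{k+2,5\}$, by Bastianelli and Pacienza [BP, Corollary B]. The remaining low-dimensional cases are raised as a question in [LZ].
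* **Hypersurfaces in $\mathbb P^a\times\mathbb P^b$**, by Yeong [Ye], except for the bidegrees $(6,3)$, $(7,3)$ and $(5,d)$, $d\ge3$, in $\mathbb P^3\times\mathbb P^1$.

The recent preprint [HT] concerns hypersurfaces in rational homogeneous spaces of Picard number one. I have not had access to its text, and I claim no novelty in that case.

### New results

**Theorem A.** *Let $n\ge3$. Then $X$ is algebraically hyperbolic if and only if $\kappa_i\ge n-2$ for all $i$ and $(A,E)$ is not, after renumbering the $L_i$ and the $E_j$, in the following list.*

**(a)** *$A=\mathbb P^1\times A'$, $L_1=\mathcal O_{\mathbb P^1}(1)$, $d_1=n$, $d_{1k}=1$, and one of the following holds:*

* *$A'$ is a projective space, a quadric, $\mathrm{Gr}(2,5)$ or $\mathbb P^2\times\mathbb P^2$, and $d_{ij}=1$ for all $i\ge2$, $j<k$;*
* *$A'$ is a projective space, $E_1=\mathcal O(1,2)$, and $d_{2j}=1$ for $1<j<k$;*
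* *$A'=\mathbb P^{D-2}\times\mathbb P^1$, $L_2=\mathcal O_{\mathbb P^{D-2}}(1)$, and $d_{2j}=1$ for all $j<k$.*

**(b)** *$A=\mathbb P^2\times\mathbb P^5$ and $E=\mathcal O(1,1)^{\oplus3}\oplus\mathcal O(1,d)$.*

**(c)** *$n=3$, the contraction of $A$ defined by $L_2\otimes\dots\otimes L_m$ is a $\mathbb P^f$-bundle with $f\ge2$, and $(d_{11},\dots,d_{1k})=(b,1,\dots,1)$ with $b\in\{3,4\}$ and $k=f+3-b$.*

*Moreover, whenever $X$ is not algebraically hyperbolic, it contains a curve of genus at most $1$.*

Exceptions occur in every dimension. For $d\ge 2n-1$, the general intersection of divisors of bidegrees $(n-1,1)$ and $(1,d)$ in $\mathbb P^1\times\mathbb P^{n+1}$ contains no line, but it contains a rational curve.

The second theorem is the main theorem of [DR], in its full generality, with its alternative hypotheses (1) and (2) deleted.

**Theorem B.** *Let $A\subset\mathbb P^{N_1}\times\dots\times\mathbb P^{N_m}$ be any homogeneous projective variety, with hyperplane bundles $L_i$. Let $E$ be any globally generated vector bundle of rank $k\le\dim A-2$ which is section-dominated by the $L_i$, so that*
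$$H^0(E\otimes\mathcal I_p)=\sum_iH^0(L_i\otimes \mathcal I_p)\cdot H^0(E\otimes L_i^{-1})\quad\text{for all }p\in A.\tag{1}$$
*Put $n=\dim A-k$. If $K_A+c_1(E)=\sum\kappa_iH_i$ with all $\kappa_i\ge n-1$, then the zero locus of a very general section is algebraically hyperbolic.*

**Corollary C.**

1. *For every $k\le N-3$, a very general complete intersection of degrees $a_1,\dots,a_k$ in $\mathbb P^N$ is algebraically hyperbolic if and only if $\sum a_j\ge2N-k-1$.*
2. *A very general complete intersection of dimension $n\ge2$ in a $G/P$ of Picard number one is algebraically hyperbolic if and only if $\kappa_1\ge\max\{1,n-2\}$.*
3. *A very general hypersurface of bidegree $(a,b)$ in $\mathbb P^3\times\mathbb P^1$ is algebraically hyperbolic if and only if $a\ge5$ and $b\ge3$.*

These follow at once from the theorems. In part 2, a surface with $\kappa_1\le0$ is del Pezzo or K3, and so contains rational curves. Part 1 includes the threefolds of types $(2,5)$, $(3,4)$, $(2,2,4)$, $(2,3,3)$, $(2,2,2,3)$ and $(2,2,2,2,2)$. Part 3 settles the cases left open in [Ye].

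### Method and credit

We use the variational method of Clemens, Ein and Voisin [Cl86, Ein, Vo], the multiplication maps of [Cl03, ClR], and the scrolls of Coskun and Riedl [CR19, CR23]. The idea of viewing a curve as a section of a family of plane sections of $X$ is due to Lou and Zhao [LZ]. Lemma 3.3 replaces their height inequality by Brody's theorem. Lemma 6.1 is a version of Voisin's integrability statement ([Vo]; see also [Cl03, BP]), with a short proof valid for every $A$ and $k$.

## 2. Flag varieties and the non-hyperbolic cases

Put $W_i=H^0(A,L_i)$ and $\mathbb P_i=\mathbb P(W_i^*)$, so that $A\subset\mathbb P:=\prod\mathbb P_i$. An *$i$-line* is the product of a line in $\mathbb P_i$ with a point in each other factor. We use the following standard facts about $A=G/P$.

**(F1)** The ring $\bigoplus_{a_i\ge0} H^0(A,\bigotimes L_i^{a_i})$ is generated by the $W_i$. The ideal of $A$ is generated by multihomogeneous forms of total degree $2$ (Kostant; see [BK, §3.5]). In particular, (1) holds for our split bundles.

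**(F2)** Let $\pi_i:A\to A_i$ forget the $i$-th factor. Its fibre $\Phi_i$ is rational homogeneous of Picard number one and index $\iota_i$. Put $f_i=\dim\Phi_i$. Then $2\le\iota_i\le f_i+1$. The cases $\iota_i=f_i+1,\ f_i,\ f_i-1$ occur only for a projective space, a quadric and $\mathrm{Gr}(2,5)$ respectively.

If the image of $A$ in $\mathbb P_i$ is a curve, it is a direct factor $\mathbb P^1$ of $A$. If it is a surface, it is $\mathbb P^2$, and it comes from a direct factor $\mathbb P^2$ or $SL_3/B$.

**(F3)** The $i$-lines in $A$ form an irreducible projective variety $\mathcal M_i$, which is either one $G$-orbit or the union of a dense orbit and a closed orbit [LM, Theorem 4.3]. Since $T_A$ is globally generated, $\mathcal M_i$ is smooth of dimension $D+\iota_i-3$. Since $P$ is connected, the $i$-lines through a point form an irreducible variety, of dimension $\iota_i-2$.

The stabiliser of a line acts on it through all of $PGL_2$. Indeed, by the Bruhat decomposition some translate of the line joins two torus-fixed points, and torus-stable curves are orbits of root subgroups $SL_2$.

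**Lemma 2.1.** *A general $X$ contains an $i$-line if and only if $\kappa_i\le n-3$.*

*Proof.* An $i$-line $\ell$ imposes $h^0(E|_\ell)=d_i+k$ conditions on $F$. The inequality $\kappa_i\le n-3$ says that this is at most $h^0(N_{\ell/A})=D+\iota_i-3$. This proves necessity.

For sufficiency, it is enough to find $F$ vanishing on $\ell$ whose derivative $N_{\ell/A}\to E|_\ell$ is surjective on $H^0$. The projection from the incidence variety to $H^0(E)$ is then smooth at $(\ell,F)$, hence dominant.

Every homomorphism $N_{\ell/\mathbb P}\to E|_\ell$ is the derivative of a tuple of forms vanishing on $\ell$. By (F1), $N_{A/\mathbb P}^*|_\ell(2)$ is globally generated, so $H^1(N^*_{A/\mathbb P}\otimes E|_\ell)=0$. Thus every homomorphism $N_{\ell/A}\to E|_\ell$ extends to $N_{\ell/\mathbb P}$ and is a derivative. Also, $N_{\ell/A}$ is a globally generated subbundle of $N_{\ell/\mathbb P}$, so it is a sum of copies of $\mathcal O$ and $\mathcal O(1)$.

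Let $x,y$ be coordinates on $\ell$. We construct $\lfloor(d_i+k)/2\rfloor$ sections $u$ of $E|_\ell(-1)$ for which all the $xu,yu$ are linearly independent. For a summand $\mathcal O(a)$ of $E|_\ell$, take $x^{a-1},x^{a-3}y^2,\dots$. Their multiples give every monomial, except $y^a$ when $a$ is even. Group the even summands in pairs $\mathcal O(a)\oplus\mathcal O(a')$, with at most one left over. In each pair, exchange $x$ and $y$ in the second summand and add $u=(y^{a-1},x^{a'-1})$.

Map the summands $\mathcal O(1)$ of $N_{\ell/A}$ by these sections for as long as possible. Each remaining summand can supply one missing dimension. The resulting map is surjective on $H^0$. ∎

Now let $n\ge3$. Suppose that $\kappa_1=n-2$ and $d_{1k}=1$. Then $d_1\ge3$, so $k\ge2$ and $D\ge5$. Let
$$\Gamma=\{\ell\in\mathcal M_1: F_1|_\ell=\dots=F_{k-1}|_\ell=0\}.\tag{2}$$
This is the zero locus of a general section of a globally generated bundle of rank
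$$\sum_{j<k}(d_{1j}+1)=\dim\mathcal M_1-1.$$
So it is a smooth curve if it is nonempty.

**Lemma 2.2.** *Keep these assumptions.*

1. *If $A=\mathbb P^1\times A'$, then $\Gamma$ is a connected curve, of genus at most $1$ exactly in case* (a).
2. *If $A=\mathbb P^2\times\mathbb P^{D-2}$ and $d_{2j}=1$ for all $j<k$, then $\Gamma$ is a connected curve, of genus at most $1$ exactly in case* (b).

*In both parts $L_1$ comes from the first factor.*

*Proof.* 1. Here $\Gamma\subset\mathcal M_1=A'$ is a complete intersection of $D-2$ ample divisors, and
$$K_\Gamma=\sum_{i\ge2}\epsilon_iH_i,\qquad \epsilon_i=D-2-\iota_i+\sum_{j<k}(d_{1j}+1)(d_{ij}-1).$$
Each nonzero term of the last sum is at least $2$. If $A'$ has Picard number one, (F2) shows that $\epsilon_2\le0$ exactly in the listed cases.

Suppose $A'$ has larger Picard number. Genus at most $1$ requires that some $\epsilon_i<0$ or that all $\epsilon_i=0$.

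If $\epsilon_2<0$, then $\iota_2\ge D-1$. Hence $A'=\mathbb P^{D-2}\times\mathbb P^1$ and $d_{2j}=1$ for $j<k$. In that case $\Gamma$ has degree one over the last factor, so it is rational.

If all $\epsilon_i=0$, then $f_2,f_3\ge D-3$, while $f_2+f_3\le D-1$. Hence $D=5$, $A'=\mathbb P^2\times\mathbb P^2$, and $d_{ij}=1$ for $i\ge2$, $j<k$. In that case $\Gamma$ is elliptic.

2. Let $\mathcal Q$ be the tautological rank two quotient bundle on the dual plane. The equations give a general map $\mathcal O^{D-1}\to\bigoplus_{j<k}\mathrm{Sym}^{d_{1j}}\mathcal Q$ between bundles of equal rank. Its degeneracy locus is smooth and isomorphic to $\Gamma$, because corank $2$ occurs in codimension $4$. It is a plane curve of degree
$$\sum_{j<k}\binom{d_{1j}+1}2\ \ge\ d_1-1=n.$$
This is at most $3$ exactly when $n=3$ and all $d_{1j}=1$, which is case (b). ∎

**Proposition 2.3.** *In cases* (a), (b) *and* (c), *a general $X$ contains a curve of genus at most $1$.*

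*Proof.* In (a) and (b), pull $F_k$ back to the ruled surface over $\Gamma$. If it vanishes identically, $X$ contains lines. Otherwise its divisor is a section plus fibres. Since $E_k$ is ample, some component is not contracted in $A$. Its image is the required curve.

In (c), $\dim A_1=6-b$. View $F$ as a section of the vector bundle $\pi_{1*}E$. A point of this bundle is a form of degree $b$ and $k-1$ linear forms on $\mathbb P^f$. Define a locus $\Sigma$ in its total space as follows.

* If $b=4$, the $f-2$ linear forms cut out a plane on which the quartic is irreducible with two nodes.
* If $b=3$, the $f-1$ linear forms are dependent.

In both cases $\Sigma$ has codimension $6-b$ in each fibre. If $F$ meets $\Sigma$, then $X$ contains a two-nodal plane quartic or a plane cubic.

Each $\pi_{1*}E_j$ is a globally generated bundle tensored with a very ample line bundle. So the $1$-jet of $F$ at a point of $A_1$ can be prescribed, and some $F$ meets $\Sigma$ transversally at a smooth point. All nearby sections then meet $\Sigma$. By constructibility, a general section does. ∎

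Lemma 2.1 and Proposition 2.3 prove the "only if" part of Theorem A. They also give its last sentence, once the "if" part is proved.

## 3. Genus inequalities and the proof of Theorem B

In this section $A$ and $E$ are as in Theorem B, without the assumption on the size of the $\kappa_i$. We keep the notation $W_i$, $\mathbb P_i$ and put
$$r=n-1,\qquad V=H^0(E),\qquad U_i=H^0(E\otimes L_i^{-1}).$$
Let $M_E=\ker(V\otimes\mathcal O\to E)$ and $M_i=\ker(W_i\otimes\mathcal O\to L_i)$. Their fibres at $p$ are the spaces $V_p$ and $W_{i,p}$ of sections vanishing at $p$. The universal zero locus $\mathcal X=\{(p,F):F(p)=0\}$ is the total space of $M_E$.

### Families of curves

For $e=(e_1,\dots,e_m)$ put $|e|=\sum e_i$. Consider the set of $F\in V$ whose zero locus contains an integral curve of genus $g$ and degrees $H_i\cdot C=e_i$. This set is constructible. Call $(g,e)$ *persistent* if it is dense. Every curve on a very general $X$ has persistent invariants. So it suffices to find $c$ such that
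$$|e|\le c\,(2g-2)\quad\text{for all persistent }(g,e).\tag{3}$$

For each persistent pair, choose a multisection of the relative Hilbert scheme, normalise the universal curve, and shrink the base. This gives:

* an étale map $B\to V$ with $B$ irreducible;
* a smooth projective family $\mathcal C\to B$ of curves of genus $g$;
* a map $h:\mathcal C\to\mathcal X$ over $V$, sending each fibre birationally onto a curve of multidegree $e$.

Let $\mathcal Y=\overline{h(\mathcal C)}$. It has codimension $r$ in $\mathcal X$.

There are countably many persistent pairs. We may therefore fix one very general $F$ that lies under a general point of every chosen $B$. Let $X$ be its zero locus, and let $C\to X$ be the corresponding member of a family. *In proving (3), constants may depend on this fixed $X$, but not on the family.* We write $|_C$ for pullback to $C$.

**Lemma 3.1.** *There is a locally free quotient $N$ of $M_E|_C$, whose fibre at a general point is $V_p/(V_p\cap T_{(p,F)}\mathcal Y)$, such that*
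$$2g-2\ge (K_A+c_1(E))\cdot C+\deg N .$$
*This uses only that $T_A$ is globally generated and that $V$ generates $E$.*

*Proof.* Both $\mathcal C$ and $\mathcal X$ are smooth over $V$ along the fibres in question. Hence
$$(T_X|_C)/T_C\ \cong\ (T_{\mathcal X}|_C)/(T_{\mathcal C}|_C).$$
This sheaf has degree $2g-2-K_X\cdot C$. Let $\bar N$ be its quotient by torsion, and let $N\subset\bar N$ be the image of $T_{\mathcal X/A}|_C=M_E|_C$. Then $\bar N/N$ is a quotient of $T_A|_C$, so it has nonnegative degree. ∎

Note that $\operatorname{rk}N\le r$. Multiplication by $u\in U_i$ gives a map $\mu_u:M_i|_C\to N$, which we say has *type $i$*. By (1), the images of these maps generate $N$.

A *chain* is a sequence $\mu_1,\dots,\mu_s$ of such maps whose images generate $N$ generically, and in which each $\mu_\nu$ raises the rank of the sum of the images by some $\gamma_\nu\ge1$. Chains exist, and $\sum\gamma_\nu\le r$. Let $s_i$ be the number of maps of type $i$ in the chain.

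**Lemma 3.2.** *Each map $\mu_\nu$ of type $i$ in a chain determines a morphism $C\to\mathbb G(\gamma_\nu,\mathbb P_i)$, which assigns to each point a $\gamma_\nu$-plane through its image in $\mathbb P_i$. If $\delta_\nu\ge0$ is the Plücker degree of this morphism, then*
$$2g-2\ge\sum_i(\kappa_i-s_i)e_i+\sum_\nu\delta_\nu.\tag{4}$$

*Proof.* Let $N_\nu\subset N$ be the saturation of the sum of the first $\nu$ images. The kernel of $M_i|_C\to N_\nu/N_{\nu-1}$ is a subbundle of $W_i\otimes\mathcal O_C$ of corank $\gamma_\nu+1$. It defines the morphism and has degree $-\delta_\nu$. Since $\deg M_i|_C=-e_i$, we get $\deg N_\nu/N_{\nu-1}\ge\delta_\nu-e_i$. Sum over $\nu$ and apply Lemma 3.1. ∎

### A relative hyperbolicity lemma

A *box* of shape $(a_1,\dots,a_m)$ is a product $\Pi\subset\mathbb P$ of linear subspaces of these dimensions. Boxes of a given shape are parametrised by $T=\prod\mathbb G(a_i,\mathbb P_i)$. We measure degrees on $T$ by the Plücker–Segre embedding $T\subset\mathbb P^M$.

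**Lemma 3.3.** *Suppose that for every box $\Pi$ of a given shape, $X\cap\Pi$ has dimension at most $1$ and contains no curve of genus at most $1$. Then there is $c>0$ with the following property.*

*Let $C$ be a smooth projective curve of genus $g$. Let $\varphi:C\to X$ be nonconstant, and let $\tau:C\to T$ satisfy $\varphi(x)\in\Pi_{\tau(x)}$ for all $x$. If $\deg\tau\le2g-2$, then $\deg\varphi^*H\le c\,(2g-2)$.*

*Proof.* Let $Z\subset \mathbb P^M\times X$ be the set of pairs $(t,x)$ with $t\in T$ and $x\in\Pi_t$. Choose a finite surjection $\rho:T'\to\mathbb P^M$, where $T'$ is a product of $M$ curves of genus $2$. It is étale outside a hypersurface $\Delta\subset\mathbb P^M$. Put $Z'=Z\times_{\mathbb P^M}T'$.

An entire curve in $Z'$ is constant in $T'$. It therefore lies in some $X\cap\Pi$, and so it is constant. By the theorems of Brody [Br] and Demailly [De], $Z'$ is algebraically hyperbolic. Smoothness is not needed here: Brody's lemma bounds the derivatives of all discs in $Z'$, with respect to the Poincaré metric and a Fubini–Study metric, and Gauss–Bonnet then gives the inequality.

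Suppose $\tau(C)\not\subset\Delta$. Let $C'$ be the normalisation of a component of $C\times_{\mathbb P^M}T'$ dominating $C$, and let $a$ be its degree over $C$. The map $C'\to C$ has at most $\deg\Delta\cdot\deg\tau$ branch points. Hence
$$a\deg\varphi^*H\le c'(2g(C')-2)\le c'a\,(2g-2+\deg\Delta\cdot\deg\tau),$$
with $c'$ depending only on $Z'$. This proves the claim for such $\tau$.

Finally, apply this argument to finitely many translates of $\rho$ under $PGL_{M+1}$ whose hypersurfaces $\Delta$ have no common point. ∎

If $X$ contains no line, the lemma applies to $i$-lines. It gives the following criterion.

**(L)** *Suppose $C$ carries a family of $i$-lines of $\mathbb P$ through its points, of Plücker degree $\delta$, with $\delta+\sum_{i'\ne i}e_{i'}\le2g-2$. Then $|e|\le c\,(2g-2)$, with $c$ depending only on $X$.*

**Proof of Theorem B.** For any chain, $s_i\le r\le\kappa_i$. So (4) gives $g\ge1$ for every persistent pair, and $X$ contains no line.

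If all $s_i<\kappa_i$, then (4) gives $|e|\le2g-2$. Otherwise $s_i=\kappa_i=r$ for some $i$. Then all $\gamma_\nu=1$, and $s_{i'}=0<\kappa_{i'}$ for $i'\ne i$. Now (4) and (L) give (3). ∎

## 4. Planes and quadric surfaces

From now on $A=G/P$ and $E$ is split. We assume that $n\ge3$, that all $\kappa_i\ge n-2=r-1$, and that $(A,E)$ is not in the list of Theorem A. By Lemma 2.1, $X$ contains no line. We must prove (3).

**Lemma 4.1.** *Let $n=3$. The hypothesis of Lemma 3.3 holds for the shape $(2,0,\dots,0)$ if $\kappa_1=1$. It holds for the shape $(1,1,0,\dots,0)$ if $\kappa_1=\kappa_2=1$.*

*Proof.* Since $X$ contains no line, $\Pi\not\subset X$. Suppose $X\cap\Pi$ contains an integral curve $C_0$ of genus $g_0\le1$. We compare the dimension of the family of such curves in $A$ with the number of conditions they impose on $F$. Note that $D=k+3$.

*Conics.* Suppose $C_0$ is a plane conic or a curve of bidegree $(1,1)$. Such curves move in $A$ in dimension $-K_A\cdot C_0+k$. Each imposes $c_1(E)\cdot C_0+k$ conditions, which is larger. So they do not occur. If $\Pi\not\subset A$, then by (F1) every curve in $\Pi\cap A$ is a line or such a conic. Hence $\Pi\subset A$.

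*Planes.* Let $C_0$ have degree $b\ge3$. Counting parametrisations by Riemann–Roch shows that such curves depend on at most $3b$ parameters in $\Pi$.

Triples consisting of a point of $A$ and two distinct $1$-lines of $A$ through it depend on at most $D+2(\iota_1-2)$ parameters. Each plane contains a $4$-dimensional family of triples. So the planes $\Pi\subset A$ depend on at most
$$D+2\iota_1-8=k+2d_1-7\tag{5}$$
parameters.

The curve $C_0$ imposes $2a+1+\phi(a)$ conditions on forms of degree $a$, where
$$\phi(a)=\sum_{\nu=1}^a\big(\min\{\nu+1,b\}-2\big).$$
The function $\phi$ is strictly increasing and $\phi(1)=0$. Some $d_{1j}\ge b$, since $\Pi\not\subset X$. Therefore we need
$$3b-7\ \ge\ \sum_j\phi(d_{1j})\ \ge\ \phi(b)=3b-7+\tfrac12(b-3)(b-4).$$
So $b\in\{3,4\}$, the $d_{1j}$ are $(b,1,\dots,1)$ up to order, and the bound (5) is attained.

By (F3), this last fact means that any two $1$-lines of $A$ through a point $p$ span a plane in $A$. The union of these lines is then a linear space $P_p$ of dimension $\iota_1-1$, and $P_q=P_p$ for $q\in P_p$. The morphism $p\mapsto P_p$ on $\Phi_1$ contracts curves, so it is constant, because $\Phi_1$ has Picard number one. Thus $\Phi_1=\mathbb P^f$ with $f\ge2$, and $b+k-1=d_1=f+2$. This is the excluded case (c).

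*Quadric surfaces.* Let the equation of $C_0$ in $\Pi=\mathbb P^1\times\mathbb P^1$ have bidegree $(b_1,b_2)$. We may assume $1\le b_1\le b_2$ and $b_2\ge2$. Such curves depend on at most $2b_1+2b_2+g_0-1$ parameters in $\Pi$. Counting triples as before, now with one $1$-line and one $2$-line, the boxes $\Pi\subset A$ depend on at most
$$D+\iota_1+\iota_2-6=k+d_1+d_2-5$$
parameters.

The curve imposes $d_{1j}+d_{2j}+1+\phi_j$ conditions on $F_j$, where
$$\phi_j=d_{1j}d_{2j}-(d_{1j}-b_1+1)_+(d_{2j}-b_2+1)_+\ \ge\ d_{1j}.$$
Since $\Pi\not\subset X$, we may assume $d_{1k}\ge b_1$ and $d_{2k}\ge b_2$. Then $\phi_k\ge d_{1k}(b_2-1)+b_1-1$. So we need
$$2b_1+2b_2+g_0-6\ \ge\ \sum_j\phi_j\ \ge\ d_1+d_{1k}(b_2-2)+b_1-1.$$
Recall that $d_1=\iota_1+1\ge3$. If $b_1\ge2$, the right side exceeds the left by at least $(b_1-2)(b_2-3)+1>0$, a contradiction.

If $b_1=1$, then $g_0=0$, and the inequality forces $d_{1k}=1$ and $b_2\ge5$. On the other hand,
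$$b_2\le d_{2k}\le d_2-(k-1)=\iota_2+5-D\le5 .$$
So $\iota_2=D$, which gives $A=\mathbb P^1\times\mathbb P^{D-1}$, and $d_{2j}=1$ for $j<k$. This is the excluded case (a). ∎

## 5. Reduction to critical families

The group $\hat G=G\times(\mathbb C^*)^k$ acts on $\mathcal X$, with the torus scaling the $F_j$. We choose the families of Section 3 so that $\mathcal Y$ is $\hat G$-invariant.

This is possible for the following standard reason. Since $K_X$ is ample, $\operatorname{Aut}X$ is finite. So the orbit of a pair (section, curve on its zero locus) has the same dimension as the orbit of the section. Restrict a given family to a general affine subspace of $V$ whose dimension is complementary to that of a general orbit, and sweep out one component by $\hat G$. The result is an invariant family of dimension $\dim V$ dominating $V$.

For $p\in A$, let $Y\subset V_p$ be the fibre of $\mathcal Y$ over $p$. It is irreducible of codimension $r$, and invariant under $P\times(\mathbb C^*)^k$, where $P$ is the stabiliser of $p$. The bundle $N$ has rank $r\ge2$ and general fibre $V_p/T_FY$.

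Call the family *critical* if, for some $i$, we have $\kappa_i=r-1$ and, at a general point of $\mathcal Y$:

* all maps $\mu_u$ of type $i$ have rank at most $1$;
* all maps $\mu_u$ of the other types vanish.

**Proposition 5.1.** *Inequality* (3) *holds, with a single constant, for all non-critical families.*

*Proof.* We first find a chain with $s_i\le\kappa_i$ for all $i$. Take any chain, and suppose that $s_1>\kappa_1$, say. Then $s_1=r$, $\kappa_1=r-1$, and the maps of type $1$ generate $N$ generically. Since the family is not critical, there is either a nonzero map of another type or a map of type $1$ with rank at least $2$. Start a new chain with that map and complete it with maps of type $1$. The new chain has all $s_i\le r-1\le\kappa_i$.

For such a chain, let $I=\{i:s_i=\kappa_i\}$. Up to renumbering there are four cases.

* $I=\emptyset$. Then (4) gives $|e|\le2g-2$.
* $I=\{1\}$, and some map of type $1$ has $\gamma_\nu=1$. Apply (4) and (L).
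* $I=\{1\}$, and every map of type $1$ has $\gamma_\nu\ge2$. Then $2(r-1)\le2\kappa_1\le r$. So $r=2$, $\kappa_1=1$, and the chain is a single map of rank $2$.
* $|I|\ge2$. Again $2(r-1)\le r$. So $r=2$, $I=\{1,2\}$, $\kappa_1=\kappa_2=1$ and $\gamma_1=\gamma_2=1$.

In the last two cases, Lemma 3.2 gives a family of boxes through the points of $C$, of shape $(2,0,\dots,0)$ or $(1,1,0,\dots,0)$. Its degree is $\sum\delta_\nu+\sum_{i\notin I}e_i$, which is at most $2g-2$ by (4). Apply Lemmas 4.1 and 3.3. ∎

## 6. Critical families

Let the family be critical, with $i=1$. A linear space of maps of rank at most one either has all its images in one line or has a common kernel of codimension at most one. The images of the $\mu_u$ span a space of dimension $r\ge2$. So, for general $F\in Y$,
$$S=\{x\in W_{1,p}:xU_1\subset T_FY\}$$
is a hyperplane in $W_{1,p}$. It defines a $1$-line $\ell=\lambda(F)$ of $\mathbb P$ through $p$, which need not lie in $A$. The rational map $\lambda$ on $Y$ is equivariant. Put
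$$J_0=\sum_{i\ge2}W_{i,p}U_i,\qquad J_\ell=S\,U_1+J_0\ \subset\ T_FY .$$
By (F1), $J_\ell$ is the image in $V$ of the tuples of forms on $\mathbb P$ that vanish on $\ell$.

### The fibres of $\lambda$

**Lemma 6.1.** *$d\lambda_F(J_\ell)=0$.*

*Proof.* Let $\xi$ be a local section of the conormal bundle of $Y\subset V_p$, nonzero at $F$. View it as a function with values in $V_p^*$. The symmetry of the second fundamental form says that
$$\langle\partial_v\xi,w\rangle=\langle\partial_w\xi,v\rangle\qquad(v,w\in T_FY).$$
Near $F$, the functional $\xi$ kills $J_0$, and
$$\xi(xu)=\alpha(x)\beta(u)\qquad(x\in W_{1,p},\ u\in U_1).$$
Here $\alpha$ and $\beta$ are functionals depending holomorphically on the point of $Y$, and $\ker\alpha=S$. By (1), $\beta$ determines $\xi$ once $\alpha$ is fixed. In particular $\beta\ne0$.

Let $w\in S\cdot\ker\beta+J_0$, with both kernels taken at $F$. By the Leibniz rule, $\langle\partial_v\xi,w\rangle=0$ for all $v\in T_FY$. By symmetry, $\partial_w\xi$ kills $T_FY$, and hence kills $SU_1$. For $x\in S$ and any $u\in U_1$ this gives
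$$0=\langle\partial_w\xi,xu\rangle=(\partial_w\alpha)(x)\,\beta(u).$$
So $\partial_w\alpha$ is proportional to $\alpha$, which means $d\lambda(w)=0$.

Since $r\ge2$, two independent conormal vectors give two distinct hyperplanes $\ker\beta$. These span $U_1$, and the lemma follows. ∎

Let $t$ be the dimension of the image of $\lambda$. Restrict $\lambda$ to the invariant open set where $Y$ is smooth and $\lambda$ is a morphism of rank $t$. A general fibre $Y_\ell$ is smooth of codimension $r+t$ in $V_p$. By Lemma 6.1, its tangent spaces all contain the fixed subspace $J_\ell$. So its closure is invariant under translation by $J_\ell$. It is therefore the preimage of a closed subset
$$Z\subset R:=V_p/J_\ell\quad\text{of pure codimension } r+t.\tag{6}$$
The set $Z$ is invariant under $(\mathbb C^*)^k$ and under the stabiliser of $(p,\ell)$.

### The basic inequality

Along $C$, the hyperplanes $S$ extend to a subbundle $S\subset M_1|_C$. Put
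$$\mathcal Q=(W_1\otimes\mathcal O_C)/S,\qquad \Lambda=(M_1|_C)/S\subset\mathcal Q,\qquad\delta=\deg\mathcal Q\ge0.$$
Thus $\mathcal Q$ is the bundle of linear forms on the lines $\ell$, and $\Lambda$ is the line bundle of those vanishing at $p$. We have $\deg\Lambda=\delta-e_1$.

Let $U'=H^0(E\otimes\bigotimes_iL_i^{-1})$. By (F1) and criticality, multiplication gives a surjection
$$M_1|_C\otimes W_2\otimes\dots\otimes W_m\otimes U'\to N .$$
It kills $S$ and each $M_i|_C\subset W_i\otimes\mathcal O_C$ with $i\ge2$. Hence
$$N\text{ is a quotient of }U'\otimes\Lambda\otimes(L_2\otimes\dots\otimes L_m)|_C.\tag{7}$$
So $\deg N\ge r(\delta-e_1+\sum_{i\ge2}e_i)$. Since $\kappa_1=r-1$, Lemma 3.1 gives
$$2g-2\ \ge\ r\delta-e_1+\sum_{i\ge2}(\kappa_i+r)e_i.\tag{8}$$

We distinguish three cases according to the general line $\ell$. In each we prove either (3) with a uniform constant, or that $C$ is one of finitely many curves on $X$ and has genus at least $2$. This suffices.

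### Case 1: $\ell\not\subset A$

Some quadric generator of the ideal of $A$ is nonzero on $\ell$. It vanishes at $p$, so it has positive degree in $W_1$.

If it lies in $W_1\otimes W_i$ with $i\ge2$, it gives a nonzero section of $\Lambda\otimes L_i|_C$. Then $e_1\le\delta+e_i$.

Suppose instead that all such generators vanish on $\ell$. The generators in $\mathrm{Sym}^2W_1$ then generate a nonzero subsheaf of $\Lambda\otimes\mathcal Q\subset\mathrm{Sym}^2\mathcal Q$. If this subsheaf has rank $2$, then $\deg(\Lambda\otimes\mathcal Q)=3\delta-2e_1\ge0$. If it lies in $\Lambda^{2}$, then $e_1\le\delta$.

In all these situations $e_1\le\frac32\delta+\sum_{i\ge2}e_i$. Then (8) gives $2g-2\ge\frac12\delta+\sum_{i\ge2}e_i$, and so $|e|\le3(2g-2)$.

In the remaining situation, the ideal of $A$ restricted to $\ell$ is generated by one quadric with distinct zeros $p$ and $q$. Then $R=E|_q$. By torus invariance, $Z$ is a union of coordinate subspaces. So $F_j(q)=0$ for all $j$ in a set $\mathcal J$ of size $r+t\le k$.

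The group $P$ has finitely many orbits on $A$. Hence the general pair $(p,q)$ lies in a single $G$-orbit $O\subset A\times A$, of dimension $D+t$. The set
$$\{(p,q)\in O: F(p)=0,\ F_j(q)=0\text{ for }j\in\mathcal J\}$$
has dimension at most $D+t-k-(r+t)=1$. There are finitely many choices of $(O,\mathcal J)$, and so finitely many curves $C$.

It remains to show that $g\ge2$. The second point defines a morphism $q:C\to A$. A quadric generator gives a nonzero map from $\Lambda^{-1}$ to the kernel of $\mathcal Q\to q^*L_1$. So $\deg q^*L_1\le2\delta-e_1$, and (8) gives $2g-2\ge\deg q^*H$. We must therefore show that $q$ is nonconstant.

Consider triples $(p,p',q)$ with $p\ne p'$ and $(p,q),(p',q)\in O$. They depend on at most $D+2t$ parameters. The three points lie in one fibre of $\pi_1$, and they are not collinear, because the line $pq$ meets $A$ only in $p$ and $q$. So they impose independent conditions on each $E_j$. The triples with $F(p)=F(p')=0$ and $F_j(q)=0$ for $j\in\mathcal J$ thus form a set of dimension at most
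$$D+2t-2k-(r+t)=t-k+1<2 .$$
A constant map $q$ would give a two-dimensional set of such triples. Hence $g\ge2$.

### Case 2: $\ell\subset A$ and $t=\iota_1-2$

Now $R=H^0(E|_\ell(-p))$ has dimension $d_1=\iota_1+r-1$. By (6), $Z$ has pure dimension $1$. By torus invariance, each component of $Z$ is a line through the origin in a single summand $H^0(E_j|_\ell(-p))$. By (F3), the corresponding divisor on $\ell$ is invariant under $\operatorname{Aut}(\ell,p)$, so it is supported at $p$.

After renumbering, at a general point of $\mathcal Y$ we have
$$F_j|_\ell=0\quad(j<k),\qquad \operatorname{div}(F_k|_\ell)=b\,p,\qquad b=d_{1k}.$$
So $F_k$ gives a nonzero section of $\Lambda^b\otimes\bigotimes_{i\ge2}L_i^{d_{ik}}|_C$, and
$$e_1\le\delta+\sum_{i\ge2}\frac{d_{ik}}b\,e_i.\tag{9}$$
Combining this with (8),
$$2g-2\ge(r-1)\delta+\sum_{i\ge2}c_ie_i,\qquad c_i=\kappa_i+r-\frac{d_{ik}}b.\tag{10}$$
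For $i\ge2$ we have $\iota_i\le D$ by (F2), and
$$\kappa_i+r-d_{ik}=D-2-\iota_i+\sum_{j<k}(d_{ij}-1)\ \ge-2.\tag{11}$$

If $b\ge2$, then $\kappa_i+r\ge\max\{3,d_{ik}-2\}>d_{ik}/2$. So all $c_i>0$, and (9) and (10) give (3).

Let $b=1$. The line $\ell$ determines $p$, so $C$ maps birationally onto a component of the curve $\Gamma$ in (2). This leaves finitely many curves $C$. We show that $g\ge2$.

*Suppose the image of $A$ in $\mathbb P_1$ is a curve.* Then $A=\mathbb P^1\times A'$, and $g\ge2$ by Lemma 2.2, since (a) is excluded.

*Suppose this image has dimension at least $2$, and some $c_i<0$*, say $c_2<0$. By (11), $\iota_2\ge D-1$, while $f_2\le D-2$. Since $D\ge5$, (F2) gives $A=\mathbb P^2\times\mathbb P^{D-2}$. Then (11) gives $d_{2j}=1$ for $j<k$. So $g\ge2$ by Lemma 2.2, since (b) is excluded.

*Suppose the image has dimension at least $2$, and all $c_i\ge0$.* If $g\le1$, then (10) gives $\delta=0$. So all the lines along $C$ project to the same line $\ell_0\subset\mathbb P_1$. Their general member lies in the dense orbit of $\mathcal M_1$, and $\ell_0$ is not $G$-invariant.

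Pairs of distinct lines in the dense orbit with the same projection to $\mathbb P_1$ therefore depend on at most $2\dim\mathcal M_1-1$ parameters. Two such lines differ in a factor $\mathbb P_i$ with $i\ge2$. So they impose independent conditions on $(F_1,\dots,F_{k-1})$, and the number of conditions is $2(\dim\mathcal M_1-1)$. Hence such pairs form a set of dimension at most $1$ in $\Gamma\times\Gamma$. But $C\times C$ gives a two-dimensional set of them. This contradiction shows that $g\ge2$.

### Case 3: $\ell\subset A$ and $t<\iota_1-2$

By (F3), $\ell$ lies in the closed orbit $\mathcal M'\subsetneq\mathcal M_1$. Let $\mathcal F$ be the variety of pointed lines $(p,\ell)$ with $\ell\in\mathcal M'$. It is rational homogeneous of dimension $D+t$, and $\mathcal F\to\mathcal M'$ is a $\mathbb P^1$-bundle. The bundles $S$, $\mathcal Q$ and $\Lambda$ are pulled back from tautological bundles on $\mathcal F$, which we denote by the same letters.

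After shrinking $B$, lift the family of curves to $\mathcal F$ by means of $\lambda$. Apply Lemma 3.1 to $\mathcal F$ and the pullback of $E$. The resulting bundle $N'$ has general fibre $V_p/T_FY_\ell$, so it has rank $r+t$. By Lemma 6.1, $J_\ell\subset T_FY_\ell$. Hence (7) holds for $N'$ as well, and
$$2g-2\ge K_X\cdot C+K_{\mathcal F/A}\cdot C+(r+t)\deg\Lambda.\tag{12}$$

The variety $\mathcal F$ is smooth over $A$. It lies in the projective bundle of hyperplanes in $M_1$, whose relative cotangent bundle is $S\otimes\Lambda^{-1}$. So there is a surjection $S\to\Omega_{\mathcal F/A}\otimes\Lambda$. Its kernel $S'$ is a subbundle of the trivial bundle $W_1\otimes\mathcal O$. Therefore the class
$$\Theta:=-c_1(S')=K_{\mathcal F/A}+t\,c_1(\Lambda)+c_1(\mathcal Q)$$
is nef.

On a fibre of $\mathcal F\to\mathcal M'$, the classes $K_{\mathcal F/A}$, $c_1(\Lambda)$ and $c_1(\mathcal Q)$ have degrees $\iota_1-2$, $-1$ and $0$. So $\Theta$ has degree $\iota_1-2-t\ge1$ there. This fibre is a Schubert curve on which the fundamental class $H_1$ has degree one, so it is the Schubert curve dual to $H_1$. The nef cone of $\mathcal F$ is generated by the fundamental classes. It follows that $\Theta-H_1$ is nef, and so $\Theta\cdot C\ge e_1$.

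Now (12) gives
$$
\begin{aligned}
2g-2&\ \ge\ (r-1)e_1+\sum_{i\ge2}\kappa_ie_i+r(\delta-e_1)+\Theta\cdot C-\delta\\
&\ \ge\ (r-1)\delta+\sum_{i\ge2}\kappa_ie_i\ \ge\ \delta+\sum_{i\ge2}e_i .
\end{aligned}
$$
Criterion (L) gives (3).

By (F3), the three cases are exhaustive. Together with Proposition 5.1, they prove (3) for every persistent pair. This completes the proof of Theorem A. ∎
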